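# Budgets as Boosts: Truthful Constant-Factor Liquid Welfare in Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Dobzinski and Paes Leme asked whether truthful mechanisms can approximate liquid welfare well in combinatorial auctions with budgets. We give a truthful-in-expectation constant-factor approximation for subadditive bidders with private valuations and private budgets. It needs no prior and no large-market assumption.

The main tool is an analogue of VCG in which each bidder's value receives an additive boost equal to her budget. This mechanism gives a 2-approximation to ex-ante liquid welfare for arbitrary valuations. For divisible goods with additive valuations and public budgets, it is a deterministic 2-approximation.

We also close the gap that Dobzinski and Paes Leme left for one divisible good: the optimal ratio is exactly 4/3.

## 1. Introduction

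### 1.1 Model

There are $n$ bidders. Bidder $i$ has a valuation $v_i\ge 0$ for her own bundle, with $v_i(\emptyset)=0$, and a budget $B_i\in(0,\infty)$. Her utility for bundle $S$ at price $p$ is $v_i(S)-p$ if $p\le B_i$, and $-\infty$ otherwise.

A mechanism is **truthful** if, for all fixed reports of the other bidders, the following hold:

- Reporting $(v_i,B_i)$ maximizes bidder $i$'s expected utility.
- That expected utility is nonnegative.
- In every realization, her payment lies between 0 and her reported budget.

A mechanism is **downward truthful** if the first condition is required only against reports with budget at most $B_i$. A downward truthful mechanism is truthful when budgets are public.

The *liquid welfare* of an allocation is $\sum_i\min\{B_i,v_i(S_i)\}$, and $\mathrm{OPT}$ is its maximum. For random allocations, two measures are in use:

$$
\mathrm{LW}=\mathbb E\sum_i\min\{B_i,v_i(S_i)\},\qquad
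\mathrm{LW}_{\rm ante}=\sum_i\min\{B_i,\mathbb E\,v_i(S_i)\}.
$$

The first (ex post) is used in [8, 13], and the second (ex ante) in [11]. Let $\mathrm{OPT}_{\rm ante}\ge\mathrm{OPT}$ be the maximum of $\mathrm{LW}_{\rm ante}$ over all lotteries.

### 1.2 Previous results

Budgets break VCG, so the problem is nontrivial even with unlimited computation. Dobzinski and Paes Leme [6] left two questions that concern us.

**Can combinatorial auctions be approximated well?** Fotakis, Lotidis and Podimata [8] give a universally truthful $O(\log m)$-approximation for XOS bidders and $m$ indivisible items, and state an improvement to $O(\sqrt{\log m})$. They obtain constants under a competitive-market assumption or with a known prior. For several divisible goods, Lu and Xiao [14] obtain a constant under a large-market assumption.

**What is the best ratio for one divisible good with linear values and public budgets?** The paper [6] proves an upper bound of 2 and a lower bound of $4/3$. It attains $4/3$ for two bidders with equal budgets. Lu and Xiao [13] improve the general upper bound to $(1+\sqrt5)/2\approx1.618$. For private budgets and general valuations over one divisible good, they give a universally truthful 34-approximation.

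More recent work addresses different models:

- Without budgets, an $O((\log\log m)^3)$-approximation with polynomially many queries is known for subadditive bidders [1]; see also [16].
- With budgets, non-truthful auctions have constant guarantees at equilibrium [11].
- For value maximizers with *public* valuations, a truthful 2-approximation to first-best revenue is known [12].

I know of no earlier truthful worst-case constant for combinatorial auctions with budgets, even for additive bidders, allowing truthfulness in expectation and unlimited computation.

### 1.3 New results

**Theorem 1.** For indivisible items, monotone subadditive valuations and private budgets, there is a truthful mechanism with $\mathrm{LW}\ge\mathrm{OPT}/2000$.

**Theorem 2.** With private budgets, there are truthful mechanisms with the following guarantees.

- **(a)** For indivisible items and arbitrary valuations, $\mathrm{LW}_{\rm ante}\ge\mathrm{OPT}_{\rm ante}/2$.
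- **(b)** For any number of divisible goods and continuous concave valuations that are homogeneous of degree one (for example, additive), $\mathrm{LW}\ge\mathrm{OPT}/2$. The allocation is deterministic. With public budgets, the payments are deterministic too.
- **(c)** For any number of divisible goods and continuous concave valuations, $\mathrm{LW}\ge\mathrm{OPT}/(2e)$.

**Theorem 3.** Let the feasible allocations form a compact convex set $X\subseteq\mathbb R^n_{\ge0}$, and let bidder $i$ have value $v_ix_i$. With public budgets, there is a deterministic truthful mechanism with $\mathrm{LW}\ge\frac34\mathrm{OPT}$. With randomized payments, the same guarantee holds for private budgets. The factor is optimal already for one divisible good.

Theorem 1 improves the ratio and the valuation class of [8], for the same objective. Its incentive and participation guarantees hold in expectation, whereas those of [8] hold for every outcome of the coins. It also makes no claim of polynomial running time, and its constant is not optimized. With public budgets, Theorems 2(b) and 3 hold in exactly the deterministic model of [6].

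### 1.4 Where the ideas come from

In modifying the VCG objective, we follow the boosted auction of Deng, Mao, Mirrokni and Zuo [5]. They add a boost to each bidder's score and account for it in her payment, which preserves incentives. They then charge displaced value to revenue, and revenue to liquid welfare.

Their boosts require outside knowledge of values or of a good allocation. We add the bidder's *budget* to her value, an analogue of a boost, inside the money-free partial allocation mechanism of Cole, Gkatzelis and Goel [3]. Accounting for this boost produces a payment that never exceeds the budget. Our charging argument resembles that of [5], with shadow prices in place of revenue.

We also use the payment lottery of Bhattacharya et al. [2] and a sampling argument in the style of Korula and Pál [10]. Objectives of the form $\sum_i\log(1+u_i)$ have appeared in fair division [7].

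## 2. The boosted mechanism

Fix a compact *range* $X$, each point of which specifies a feasible, possibly random, allocation. Let $V_i(x)$ be bidder $i$'s expected value at $x$, assumed continuous in $x$. Put

$$
\Phi_i(z)=B_i\ln(1+z/B_i).
$$

Define the externality of bidder $i$ at $y\in X$ by

$$
d_i(y)=W_{-i}-\sum_{k\ne i}\Phi_k(V_k(y))\ge0,
\qquad\text{where } W_{-i}=\max_{y'\in X}\sum_{k\ne i}\Phi_k(V_k(y')).
$$

**Mechanism Boost$(X)$.**

1. Choose $x\in X$ maximizing $\sum_i\Phi_i(V_i(x))$. Equivalently, maximize $\prod_i(V_i(x)+B_i)^{B_i}$.
2. Draw an allocation from $x$. Independently, let bidder $i$ keep her bundle with probability $q_i=e^{-d_i(x)/B_i}$, and otherwise discard it.
3. Charge bidder $i$ the amount $B_i(1-q_i)$.

Her expected utility is $q_i(V_i(x)+B_i)-B_i$. That is, she keeps a fraction of her boosted value, and the boost is then deducted.

**Lemma 4.**

1. Boost$(X)$ is downward truthful. This remains true if lowering her reported budget shrinks $X$, provided that it leaves the bidder's $W_{-i}$ unchanged.
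2. We have $q_i\ge B_i/(B_i+V_i(x))$.
3. Suppose $X$ is independent of the reports. Replace step 3 by charging $B_i$ with probability $1-q_i$, and 0 otherwise. The resulting mechanism is truthful for private budgets.

*Proof.* Fix the other reports. This fixes the function $d_i$. If bidder $i$ reports budget $b\le B_i$ and the mechanism chooses $y$, her true expected utility is

$$
\psi(y,b)=e^{-d_i(y)/b}\big(V_i(y)+b\big)-b .
$$

At her true budget,

$$
\psi(y,B_i)=B_i\exp\!\left(\frac{\sum_k\Phi_k(V_k(y))-W_{-i}}{B_i}\right)-B_i .
$$

So the point $x$ chosen under truthful reporting maximizes $\psi(\cdot,B_i)$ over $X$. Since $\Phi_i\ge0$, the maximum of $\sum_k\Phi_k(V_k(\cdot))$ is at least $W_{-i}$. Hence $\psi(x,B_i)\ge0$, which is equivalent to part 2.

Now consider a report with $b\le B_i$. It leads to some $y$ in the original range. Write

$$
\psi(y,b)=e^{-d_i(y)/b}\Big[V_i(y)-b\big(e^{d_i(y)/b}-1\big)\Big].
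$$

Both factors are nondecreasing in $b$, because $b(e^{d/b}-1)=\sum_{k\ge1}d^k/(k!\,b^{k-1})$. So either $\psi(y,b)\le0$ or $\psi(y,b)\le\psi(y,B_i)$. In both cases $\psi(y,b)\le\psi(x,B_i)$. This proves part 1.

For part 3, expected payments are unchanged, so only reports with $b>B_i$ remain. If $d_i(y)>0$, the bidder is charged $b$ with positive probability, and her expected utility is $-\infty$. If $d_i(y)=0$, her utility is $V_i(y)=\psi(y,B_i)\le\psi(x,B_i)$. ∎

## 3. Proof of Theorem 2

In case (a), let $X$ be the simplex of all lotteries over allocations. In cases (b) and (c), let $X$ be the polytope of fractional allocations. In each case $X$ is convex and every $V_i$ is concave.

In case (b), implement step 2 by giving bidder $i$ the scaled bundle $q_ix_i$. By homogeneity, this is worth $q_iV_i(x)$ under every admissible valuation. Truthfulness follows from Lemma 4 in all three cases.

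Let $x$ be the chosen point. Write $z_i=V_i(x)$ and $a_i=\Phi_i'(z_i)=B_i/(B_i+z_i)$. For $y\in X$ and $\theta\in[0,1]$, concavity and optimality give

$$
\sum_i\Phi_i\big((1-\theta)z_i+\theta V_i(y)\big)\le\sum_i\Phi_i(z_i).
$$

Differentiating at $\theta=0$ yields

$$
\sum_i a_iV_i(y)\le R:=\sum_i a_iz_i\qquad\text{for all }y\in X. \tag{1}
$$

The quantity $R$ plays the role of revenue. A minimum of two numbers is at most any convex combination of them, and $(1-a_i)B_i=a_iz_i$. Therefore, for all $y\in X$,

$$
\sum_i\min\{B_i,V_i(y)\}\le\sum_i\big[(1-a_i)B_i+a_iV_i(y)\big]\le 2R. \tag{2}
$$

By Lemma 4(2), $q_i\ge a_i$. Also $a_iz_i\le B_i$. Hence $\sum_i\min\{B_i,q_iz_i\}\ge R$, which together with (2) proves (a) and (b).

For (c), let $y$ attain $W_{-i}$. By concavity of the $\Phi_k$ and by (1),

$$
d_i(x)\le\sum_{k\ne i}a_k\big(V_k(y)-z_k\big)\le a_iz_i\le B_i .
$$

Thus $q_i\ge1/e$, as in [3]. It follows that $\mathrm{LW}=\sum_iq_i\min\{B_i,z_i\}\ge R/e\ge\mathrm{OPT}/(2e)$. ∎

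## 4. Proof of Theorem 1

Theorem 2(a) does not bound ex-post liquid welfare, because a bidder may receive a huge value with tiny probability. To prevent this, we allocate items independently of one another. Two difficulties remain.

- A single item may be worth more than a bidder's budget. We handle such items by screening and by a separate auction.
- The functions $V_i$ are no longer concave, so $q_i$ may be tiny. We control the externalities by sampling the participants at a random rate.

Let $M$ be the set of items. Call item $j$ **large for $i$** if $v_i(\{j\})>B_i$. Let $\mu$ be the largest total budget of a set of bidders who can be matched to distinct items that are large for them.

### 4.1 The mechanism

Put each bidder independently into $A$ or $C$, with equal probability. Bidders in $A$ receive nothing and pay nothing. Then run one of the following two branches, each with probability $1/2$.

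**Branch I (one item per bidder).** Let $\beta=\max_{k\in A}\min\{B_k,v_k(M)\}$, with $\beta=0$ if $A$ is empty. Set $\delta=\beta/(10^5n)$ if $\beta>0$, and $\delta=1$ otherwise.

A *contract* is a triple $(i,j,p)$ with $i\in C$, $j\in M$, $p\in\{0,\delta,2\delta,\dots\}$ and $p\le B_i$. Bidder $i$ finds it acceptable if $v_i(\{j\})-p>0$, and she ranks contracts by this utility. Each item finds all its contracts acceptable and prefers higher prices. Ties are broken by index.

Run bidder-proposing deferred acceptance, with at most one contract per bidder and per item. Execute the resulting contracts.

**Branch II (boosted auction).**

1. Scan all bidders in decreasing order of budget, breaking ties by index. Let $M_i$ be the set of items still unmarked when $i$ is reached. Call $i$ **exposed** if $M_i$ contains an item large for her. If $i\in A$ is exposed, she marks the lowest-indexed such item.
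2. Define
$$
X=\Big\{x\in\mathbb R_{\ge0}^{C\times M}:\ \sum_ix_{ij}\le1\text{ for all }j,\quad x_{ij}=0\text{ if }j\notin M_i\Big\}.
$$
The point $x$ gives item $j$ to bidder $i$ with probability $x_{ij}$, independently across items.
3. Draw $t\in[1/2,1]$ with density $t^{-2}$. Form $T\subseteq C$ by including each bidder independently with probability $t$.
4. Run Boost$(X)$ on the bidders in $T$. All other bidders receive nothing and pay nothing.

We use one published result, the one-to-one case of the theorems of Hatfield and Milgrom [9]:

> With finitely many contracts and strict preferences, bidder-proposing deferred acceptance gives each bidder an acceptable contract or none. No contract is strictly preferred to the outcome by both its bidder and its item. No bidder can obtain an outcome she strictly prefers by submitting a different preference list.

**Lemma 5.** The mechanism is downward truthful.

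*Proof.* Condition on $A$, the branch and $T$, none of which depends on the reports. Consider a participating bidder $i$.

In Branch I she cannot affect $\delta$. A misreport with a weakly lower budget amounts to submitting a different preference list, so the quoted result applies.

In Branch II she marks nothing, so she cannot affect $M_k$ for $k\ne i$. She therefore cannot affect $W_{-i}$. Her reported valuation does not affect $M_i$. Lowering her budget moves her later in the scan, which can only shrink $M_i$. So Lemma 4(1) applies. ∎

Let $L_{\rm I}$ and $L_{\rm II}$ be the expected liquid welfare conditional on running each branch.

### 4.2 Large items

**Lemma 6.** $\mu\le 8L_{\rm I}+4\cdot10^{-5}\,\mathrm{OPT}$.

*Proof.* Fix a matching that attains $\mu$, and let $I$ be its set of bidders. In Branch I, let $\ell_i$ be the minimum of $B_i$ and the value that $i$ receives. Let $p_j$ be the price paid for item $j$, or 0 if it is unsold.

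We claim that every pair $(i,j)$ of the fixed matching with $i\in C$ satisfies

$$
B_i\le\ell_i+p_j+\delta .
$$

This is immediate if $p_j+\delta>B_i$. Otherwise $(i,j,p_j+\delta)$ is an acceptable contract that item $j$ strictly prefers to its outcome. So bidder $i$'s utility, and hence her value, is at least $v_i(\{j\})-p_j-\delta>B_i-p_j-\delta$. This proves the claim.

Revenue is at most liquid welfare, and $\beta\le\mathrm{OPT}$. Summing the claim, whenever $\beta>0$ we have

$$
\sum_{i\in I\cap C}B_i\le2\sum_i\ell_i+10^{-5}\,\mathrm{OPT}.
$$

Suppose at least two bidders have nonzero valuations. Then $\Pr[i\in C,\ \beta>0]\ge1/4$ for every $i$, and taking expectations proves the lemma.

Otherwise either $\mu=0$, or $\mu=B_i$ for the only bidder $i$ with a nonzero valuation. In the latter case she receives her best item whenever $i\in C$, so $L_{\rm I}\ge\mu/2$. ∎

Fix an optimal allocation $(O_i)$, and define

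$$
D=\sum_{i\in C\text{ exposed}}B_i,\qquad Q=\sum_{i\in C}\min\{B_i,v_i(O_i\cap M_i)\}.
$$

**Lemma 7.** $\mathbb E D\le\mu$ and $\mathbb E Q\ge\mathrm{OPT}/2-\mu$.

*Proof.* The exposed bidders in $A$ mark distinct items that are large for them, so their total budget is at most $\mu$. Whether $i$ is exposed depends only on the coins of earlier bidders. An exposed bidder is therefore equally likely to lie in $A$ or in $C$. This gives $\mathbb ED\le\mu$.

If $i\in C$ and $O_i\not\subseteq M_i$, then an earlier bidder marked an item of $O_i$. Charge $B_i$ to that bidder, whose budget is at least $B_i$. Each bidder marks at most one item and the $O_i$ are disjoint, so nobody is charged twice. Hence

$$
Q\ge\sum_{i\in C}\min\{B_i,v_i(O_i)\}-\mu .
$$

Taking expectations proves the second claim. ∎

### 4.3 Value and externalities

Throughout this subsection, fix $A$. This fixes $C$ and $X$. Define the increasing function

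$$
s_i(z)=\frac{B_iz}{2B_i+z},\qquad\text{which satisfies}\qquad \tfrac13\min\{B_i,z\}\le s_i(z)\le B_i .
$$

We need three inequalities:

$$
\Phi_i(z)-\Phi_i(z/2)\le s_i(z), \tag{3}
$$

$$
\Phi_i(z'/2)-\Phi_i(z/2)\ge s_i(z')-s_i(z)\qquad(z'\ge z), \tag{4}
$$

$$
V_i\big((x+y)/2\big)\ge\tfrac12\max\{V_i(x),V_i(y)\}\qquad(x,y\in X). \tag{5}
$$

Inequality (3) follows from concavity, since $\frac z2\Phi_i'(z/2)=s_i(z)$. Inequality (4) follows from

$$
\frac{d}{dz}\Phi_i(z/2)=\frac{B_i}{2B_i+z}\ge\frac{2B_i^2}{(2B_i+z)^2}=s_i'(z).
$$

For (5), split bidder $i$'s random bundle under $x$ into two parts using independent fair coins. Each part is distributed as her bundle under $x/2$. Subadditivity gives $V_i(x)\le2V_i(x/2)$, and monotonicity gives $V_i(x/2)\le V_i((x+y)/2)$. The same argument applies to $y$.

For $U\subseteq C$, let $x^U$ be the point that Boost$(X)$ chooses for the participant set $U$. Put

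$$
W(U)=\sum_{i\in U}\Phi_i(V_i(x^U)),\qquad S(U)=\sum_{i\in U}s_i(V_i(x^U)).
$$

**Lemma 8.** For all $U\subseteq C$ and $y\in X$:

1. $\sum_{i\in U}s_i(V_i(y))\le2S(U)$. In particular, $S(U')\le2S(U)$ whenever $U'\subseteq U$.
2. $W(U)+W(C\setminus U)-W(C)\le S(U)+S(C\setminus U)$.

*Proof.* Let $z_i=V_i(x^U)$ and $z_i'=\max\{z_i,V_i(y)\}$. Compare the maximizer $x^U$ with $(x^U+y)/2\in X$. By (5), and then by (3) and (4),

$$
0\ge\sum_{i\in U}\big[\Phi_i(z_i'/2)-\Phi_i(z_i)\big]\ge\sum_{i\in U}\big[s_i(z_i')-2s_i(z_i)\big].
$$

This proves the first statement of part 1. The second follows by taking $y=x^{U'}$.

For part 2, evaluate the objective for $C$ at $(x^U+x^{C\setminus U})/2$. By (5) and (3), its value is at least $W(U)-S(U)+W(C\setminus U)-S(C\setminus U)$. ∎

The next lemma replaces the bound $d_i\le B_i$, which required concavity. Write $d_i$ for bidder $i$'s externality in the run on $T$.

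**Lemma 9.** With expectations over $t$ and $T$, we have $\mathbb E\sum_{i\in T}d_i\le4\,\mathbb E S(T)$ and $\mathbb ES(T)\ge Q/9$.

*Proof.* For a fixed rate $t$, let $T_t$ be the random participant set, and let $G(t)=\mathbb E\,W(T_t)$. This is a polynomial in $t$. Differentiating the product measure (the Margulis–Russo formula) gives

$$
G'(t)=\sum_{i\in C}\mathbb E\big[W(T_t\cup\{i\})-W(T_t\setminus\{i\})\big].
$$

The $i$-th difference does not depend on whether $i\in T_t$, so

$$
tG'(t)=\mathbb E\sum_{i\in T_t}\big[W(T_t)-W(T_t\setminus\{i\})\big].
$$

By definition, $d_i=\Phi_i(V_i(x^T))-[W(T)-W(T\setminus\{i\})]$. At rate $t$, the expected total externality is therefore $G(t)-tG'(t)$. Averaging over $t$,

$$
\mathbb E\sum_{i\in T}d_i=\int_{1/2}^1\frac{G(t)-tG'(t)}{t^2}\,dt=\Big[-\frac{G(t)}t\Big]_{1/2}^1=2G(\tfrac12)-G(1).
$$

The sets $T_{1/2}$ and $C\setminus T_{1/2}$ have the same distribution. So Lemma 8(2) bounds the right-hand side by $2\,\mathbb ES(T_{1/2})$. Since $t\ge1/2$, we can couple the sets so that $T_{1/2}\subseteq T$. Lemma 8(1) then gives $\mathbb ES(T_{1/2})\le2\,\mathbb ES(T)$. This proves the first claim.

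For the second claim, apply Lemma 8(1) to the integral allocation $(O_i\cap M_i)_{i\in C}$:

$$
S(T)\ge\tfrac16\sum_{i\in T}\min\{B_i,v_i(O_i\cap M_i)\}.
$$

Each $i\in C$ lies in $T$ with probability $\int_{1/2}^1t^{-1}dt=\ln2>2/3$. Hence $\mathbb ES(T)\ge Q/9$. ∎

For bidders who are not exposed, $s_i$ is a lower bound on expected ex-post liquid value.

**Lemma 10.** Let $i\in C$ be unexposed, let $x\in X$, and let $Y$ be her random bundle under $x$. Then $\mathbb E\min\{B_i,v_i(Y)\}\ge s_i(V_i(x))$.

*Proof.* Drop the index $i$. Put $V=\mathbb E\,v(Y)$ and $h=\mathbb E\min\{B,v(Y)\}$. Number the items, and let $\tau$ be the first $j$ such that $v(Y\cap\{1,\dots,j\})\ge B$. Set $\tau=\infty$ if there is none.

If $\tau=\infty$, then $v(Y)=\min\{B,v(Y)\}$. If $\tau=j$, the part of $Y$ before $j$ is worth less than $B$. Item $j$ lies in $M_i$, so it is worth at most $B$. By subadditivity,

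$$
v(Y)\le2B+v\big(Y\cap\{j+1,j+2,\dots\}\big).
$$

The last term is independent of the event $\{\tau=j\}$, and its mean is at most $V$. Also $\min\{B,v(Y)\}=B$ whenever $\tau<\infty$. Therefore

$$
V\le2h+\Pr[\tau<\infty]\,V\le2h+hV/B .
$$

Rearranging gives $h\ge BV/(2B+V)$. ∎

### 4.4 Combining the bounds

Convexity gives $e^{-r}\ge e^{-4}(5-r)$ for all $r$. Write $s_i$ for $s_i(V_i(x^T))$, and recall that $s_i\le B_i$. By Lemma 10, an unexposed bidder in $T$ contributes expected liquid welfare at least

$$
e^{-d_i/B_i}s_i\ge e^{-4}(5s_i-d_i).
$$

The exposed bidders account for at most $D$ of $S(T)$, and every $d_i$ is nonnegative. Sum over the unexposed bidders and take expectations over $A$, $t$ and $T$. By Lemmas 9 and 7,

$$
e^4L_{\rm II}\ge\mathbb E\Big[5S(T)-5D-\sum_{i\in T}d_i\Big]\ge\mathbb ES(T)-5\mu\ge\frac{\mathrm{OPT}}{18}-\frac{46}{9}\mu .
$$

Since $18e^4<983$, Lemma 6 gives

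$$
\mathrm{OPT}\le983L_{\rm II}+92\mu\le983L_{\rm II}+736L_{\rm I}+0.004\,\mathrm{OPT}.
$$

Hence the mechanism has

$$
\mathrm{LW}=\frac{L_{\rm I}+L_{\rm II}}2\ge\frac{0.996}{1966}\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{1980}.
$$

It remains to deter bidders from overstating their budgets.

**Lemma 11.** For $0<\varepsilon<1/2$, every downward truthful mechanism can be made truthful while retaining a $1-2\varepsilon$ fraction of its expected liquid welfare.

*Proof.* Given the reports, let $P_i$ be bidder $i$'s expected payment in the original mechanism. Let $U_i\ge0$ be her expected utility there, evaluated with her reported valuation. Let $b_i$ be her reported budget, and set

$$
r(\pi)=1-2\varepsilon+\varepsilon\min\{1,\sqrt\pi\}.
$$

Choose $\pi_i\in[0,\varepsilon b_i]$ to maximize $r(\pi)U_i-\pi$. If $U_i>0$ then $\pi_i>0$, because $r$ has infinite slope at 0. Put

$$
c_i=r(\pi_i)P_i+\pi_i\le(1-\varepsilon)b_i+\varepsilon b_i=b_i .
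$$

The new mechanism draws the original allocation and treats bidder $i$ as follows.

- If $c_i=0$, she receives nothing and pays nothing.
- Otherwise she keeps her bundle with independent probability $r(\pi_i)$. She pays $b_i$ with probability $c_i/b_i$, and 0 otherwise.

For a truthful bidder, $c_i=0$ implies $P_i=U_i=0$, so her bundle was worthless almost surely. This proves the welfare claim. It also shows that her expected utility is always

$$
\max_{0\le\pi\le\varepsilon B_i}\big(r(\pi)U_i-\pi\big)\ge0 .
$$

A report with $b_i>B_i$ yields utility 0 or $-\infty$. A report with $b_i\le B_i$ yields 0 or $r(\pi')U'-\pi'$, where $\pi'\le\varepsilon B_i$ and $U'$ is her true utility for that report in the original mechanism. By downward truthfulness, $U'$ is at most her truthful utility there. So no deviation is profitable. ∎

Apply Lemma 11 with $\varepsilon=1/200$. The resulting mechanism is truthful and has $\mathrm{LW}\ge0.99\,\mathrm{OPT}/1980=\mathrm{OPT}/2000$. This proves Theorem 1. ∎

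## 5. Proof of Theorem 3

With single-parameter values, a monotone allocation rule suffices for incentives. We can therefore choose the objective that makes the charging argument (2) tight. Define the concave, continuously differentiable function

$$
f(z;b)=\begin{cases}z,& z\le b/3,\\[2pt] \frac b3\big(1+\ln\frac{3z}{b}\big),& z>b/3.\end{cases}
$$

The mechanism chooses the maximizer of $\sum_if(v_ix_i;B_i)$ over $X$ that has least Euclidean norm. This point is unique, because the maximizers form a compact convex set.

Fix the other reports, and let $x_i(v,b)$ be bidder $i$'s allocation when she reports $(v,b)$. She pays the Myerson price [15]

$$
P_i(v,b)=v\,x_i(v,b)-\int_0^vx_i(w,b)\,dw .
$$

The objective is that of a quasi-linear market equilibrium (compare [4]), with scaled budgets. For one good, the rule is, up to ties, the market-clearing auction of [6] *with every budget divided by three*.

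**Monotonicity.** The derivative of $f(vx_i;b)$ in $x_i$ is $\min\{v,b/(3x_i)\}$, which is nondecreasing in $v$ and $b$. So raising the report from $(v,b)$ to $(v',b')\ge(v,b)$ adds a nondecreasing function $\Delta(x_i)$ to the objective.

Let $x$ and $x'$ be the points chosen under these two reports, and suppose $x_i'<x_i$. Adding the two optimality inequalities gives $\Delta(x_i')\ge\Delta(x_i)$, so both inequalities are tight. Then both points maximize both objectives, and the tie-breaking rule forces $x=x'$, a contradiction. Hence $x_i(v,b)$ is nondecreasing in both arguments.

**Budget feasibility.** We show that $P_i(v,b)\le b/3$. Let $\alpha=x_i(v,b)$. The bound is immediate if $v\alpha\le b/3$.

Otherwise put $v_0=b/(3\alpha)<v$, and take any $w\in(v_0,v]$. Near the point chosen for $v$, the objectives for $w$ and $v$ differ by a constant. That point is therefore a local maximizer for $w$, and by concavity a global one. The $i$-th term is strictly concave near $\alpha$, so every maximizer for $w$ has $i$-th coordinate $\alpha$. Thus

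$$
P_i(v,b)\le v\alpha-(v-v_0)\alpha=b/3 .
$$

**Truthfulness.** Fix a reported budget $b\le B_i$. By Myerson's lemma, monotonicity makes it optimal to report $v_i$, which gives utility $\int_0^{v_i}x_i(w,b)\,dw\ge0$. This utility is nondecreasing in $b$. So the deterministic mechanism is downward truthful.

For private budgets, charge $b$ with probability $P_i(v,b)/b$, and 0 otherwise. A report $(v,b)$ with $b>B_i$ then has finite utility only if $P_i(v,b)=0$. In that case let $\alpha=x_i(v,b)$. We claim that $x_i(w,B_i)\ge\alpha$ for all $w>0$.

By monotonicity and $P_i(v,b)=0$, we have $x_i(w,b)\ge\alpha$ for all $w>0$. For sufficiently small $w$, the objectives for budgets $b$ and $B_i$ coincide on $X$, so $x_i(w,B_i)=x_i(w,b)\ge\alpha$. Monotonicity extends this bound to all $w>0$.

Truthful reporting therefore gives utility at least $v_i\alpha$, which is the utility of the deviation.

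**Approximation.** Let $x$ be the chosen point, $z_i=v_ix_i$, and $a_i=f'(z_i;B_i)\in(0,1]$. First-order optimality gives $\sum_ia_iv_iy_i\le\sum_ia_iz_i$ for every $y\in X$. As in (2),

$$
\mathrm{OPT}\le\sum_i\big[(1-a_i)B_i+a_iz_i\big].
$$

Let $u=z_i/B_i$. If $u\le1/3$, the $i$-th term equals $z_i$. Otherwise $a_i=1/(3u)$, and the term equals

$$
B_i\Big(\frac43-\frac1{3u}\Big)\le\frac43B_i\min\{1,u\},
$$

where the comparison with $u$ is equivalent to $(2u-1)^2\ge0$. Summing gives $\mathrm{OPT}\le\frac43\mathrm{LW}$.

**Optimality.** The lower bound is due to [6]. We include the argument to show that it also covers randomized mechanisms.

Take one divisible good and two bidders with budget 1. When both have value $H>1$, one of them has expected share at most $1/2$. Lower that bidder's value to 1. Truthfulness makes her expected share monotone in her value, so it remains at most $1/2$. Then $\mathrm{LW}\le\mathrm{LW}_{\rm ante}\le3/2$, while $\mathrm{OPT}=2-1/H$. Let $H\to\infty$. ∎

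## 6. Remaining questions

It remains open whether Theorem 1 can be achieved with universal truthfulness, or with polynomially many demand queries. For valuations with arbitrary complements over indivisible items, we obtain a constant only for ex-ante liquid welfare, and the ex-post question remains open. For several divisible goods with additive valuations, the optimal ratio now lies between $4/3$ and 2.

## References

1. S. Assadi, T. Kesselheim, S. Singla. Improved truthful mechanisms for subadditive combinatorial auctions: breaking the logarithmic barrier. SODA 2021.
2. S. Bhattacharya, V. Conitzer, K. Munagala, L. Xia. Incentive compatible budget elicitation in multi-unit auctions. SODA 2010.
3. R. Cole, V. Gkatzelis, G. Goel. Mechanism design for fair division. EC 2013; arXiv:1212.1522.
4. V. Conitzer et al. Pacing equilibrium in first price auction markets. *Management Science*, 2022.
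5. Y. Deng, J. Mao, V. Mirrokni, S. Zuo. Towards efficient auctions in an auto-bidding world. WWW 2021.
6. S. Dobzinski, R. Paes Leme. Efficiency guarantees in auctions with budgets. ICALP 2014; arXiv:1304.7048.
7. B. Fain, K. Munagala, N. Shah. Fair allocation of indivisible public goods. EC 2018.
8. D. Fotakis, K. Lotidis, C. Podimata. A bridge between liquid and social welfare in combinatorial auctions with submodular bidders. AAAI 2019; arXiv:1809.01803.
9. J. Hatfield, P. Milgrom. Matching with contracts. *American Economic Review*, 2005.
10. N. Korula, M. Pál. Algorithms for secretary problems on graphs and hypergraphs. ICALP 2009.
11. T. Kroll, G. Schäfer, A. Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532.
12. X. Liu, W. Shen, Z. Wang. Mechanism design via market clearing-prices for value maximizers under budget and RoS constraints. arXiv:2602.19085.
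13. P. Lu, T. Xiao. Improved efficiency guarantees in auctions with budgets. EC 2015; arXiv:1407.8325.
14. P. Lu, T. Xiao. Liquid welfare maximization in auctions with multiple items. SAGT 2017.
15. R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
16. A. Rubinstein, S. Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517.
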